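\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newtheoremstyle{Repeat}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{Repeat}
\newtheorem{thmn}{Theorem}
\newtheorem{corn}{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\la}{\langle\!\langle}
\newcommand{\ra}{\rangle\!\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Contact invariance of the canonical class]{Contact invariance of the canonical class for Boothby-Wang manifolds of any dimension}
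\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the divisibility of the canonical class of a closed integral symplectic manifold of any dimension is determined by the contact structure on its Boothby-Wang bundle. So are the fundamental group, all Betti numbers, and the second homology lattice together with the symplectic and the canonical class. If the sum of these two classes is non-negative on holomorphic spheres, the volume is determined as well. As an application we obtain, in every dimension $4k+1\geq 9$, infinitely many inequivalent Boothby-Wang contact structures in a single equivalence class of almost contact structures, with first Chern class of any prescribed divisibility.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$ with integral symplectic class and canonical class $K=-c_1(M,\omega)$. Boothby and Wang \cite{BoWa} constructed a contact structure $\xi$ on a circle bundle $X$ over $M$ with curvature $\omega$. The base is the orbit space of one particular Reeb flow, and a contactomorphism need not respect this flow. We want to know which invariants of $(M,\omega)$ depend only on $(X,\xi)$.

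For simply-connected 5-manifolds $X$ this question was studied by M.~J.~D.~Hamilton \cite{Ha}. Write $d(K)$ for the divisibility of $K$ and $d(\xi)$ for the divisibility of $c_1(\xi)$, called the {\em level}. His main result says that if $(M_1,\omega_1)$ and $(M_2,\omega_2)$ give equivalent contact structures, then $d(K_1)=d(K_2)$, except possibly when the level is non-zero and both divisibilities are at most $3$. The proof compares the degrees of the generators of contact homology modulo $2d(\xi)$. For a base of dimension $2n$ these degrees fill all even residue classes as soon as $d(K)\leq n+1$, so the range in which they do not detect $d(K)$ grows with the dimension.

We remove the exception, the restriction on the dimension and the assumption on the fundamental group. In Section \ref{sect cuts} we associate to two Boothby-Wang fibrations of the same contact manifold a closed symplectic manifold which contains both bases as disjoint hypersurfaces. Section \ref{sect GW} states the results on genus zero Gromov-Witten invariants that we take from the literature. In Sections \ref{sect maps} and \ref{sect point} we prove that the closed manifold is covered by spheres of Chern number two which have intersection number one with each base, as if it were a $\CP^1$-bundle. Section \ref{sect base} derives our main result from this. Here $\Hb_2$ denotes second integral homology modulo torsion.

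\begin{thmn}[\ref{main}]
Let $(X,\xi)$ be a closed connected co-oriented contact manifold of dimension $2n+1\geq 3$ with two Boothby-Wang fibrations $p_i\colon X\to(M_i,\omega_i)$, $i=1,2$. Then:
\begin{enumerate}
\item There is an isomorphism $\phi\colon\Hb_2(M_1)\to\Hb_2(M_2)$ with $\phi\circ p_{1*}=p_{2*}$, $\phi^*[\omega_2]=[\omega_1]$ and $\phi^*K_2=K_1$. In particular, $d(K_1)=d(K_2)$.
\item The fibres of $p_1$ and $p_2$ define the same element of $\pi_1(X)$, and $\pi_1(M_1)\cong\pi_1(M_2)$.
\item The images of $p_1^*$ and $p_2^*$ in $H^*(X;\Q)$ coincide, and $b_k(M_1)=b_k(M_2)$ for all $k$.
\item If $K_2+[\omega_2]$ is non-negative on holomorphic spheres, then $\phi^*$ preserves the $n$-fold cup product form on rational second cohomology. In particular, $\int_{M_1}\omega_1^n=\int_{M_2}\omega_2^n$.
\end{enumerate}
\end{thmn}

Parts (a) to (c) require no monotonicity, semi-positivity or Liouville filling. If $X$ is simply-connected, part (a) implies the invariance of the residue
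\begin{equation*}
\Delta=c_1(A_0)\bmod d(\xi),\quad\text{where $A_0\in H_2(M;\Z)$ and $\omega(A_0)=1$}.
\end{equation*}
This is finer than $d(K)=\gcd(\Delta,d(\xi))$. In Section \ref{sect applications} we apply the theorem to hypersurfaces in $\CP^1\times\CP^n$ and obtain:

\begin{corn}[\ref{cor examples}]
Let $n\geq 4$ be even.
\begin{enumerate}
\item For every $d\geq 0$ some closed simply-connected $(2n+1)$-manifold carries infinitely many pairwise inequivalent Boothby-Wang contact structures of level $d$ which are all equivalent as almost contact structures.
\item Suppose that $n\equiv 2$ or $4\bmod 8$. For every $N$ some closed simply-connected $(2n+1)$-manifold carries $N$ Boothby-Wang contact structures which are equivalent as almost contact structures and are pairwise distinguished by $d(K)$. There are also such families in which $d(K)=1$ throughout and the members are pairwise distinguished by $\Delta$.
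\end{enumerate}
\end{corn}

Eliashberg, Givental and Hofer computed the contact homology of Boothby-Wang manifolds and used Gromov-Witten invariants of the base to distinguish certain 5-dimensional examples \cite[Section 2.9]{EGH}. Toric examples were studied by Pati \cite{P}, Boyer and Pati \cite{BP}, and Abreu, Macarini and Rocha-Neves \cite{AMR}. If $c_1(\xi)$ is torsion, the Floer theoretic invariants have a rational grading, and the index of the fibre can often be read off from their extremal degrees; see Li and Zhou \cite{LZ} and Wang \cite{Wa}. No such argument is available on a non-zero level. Our proof borrows three ideas. The maps in Section \ref{sect maps} are the Gromov-Witten form of the cobordism maps of \cite{EGH}. The triangular relation between descendants and contact orders is due to Maulik and Pandharipande \cite{MP}, see also \cite{HLR}. The use of associativity with a point insertion is in the spirit of McDuff \cite{Mc}.

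\section{Boothby-Wang fibrations and symplectic cuts}\label{sect cuts}

Cohomology has rational coefficients unless stated otherwise. We write $\pt$ for the Poincar\'e dual of a point and $\epsilon(x)$ for the component in degree zero of a class $x$. A hypersurface and its Poincar\'e dual get the same symbol, and so do a symplectic form and its class.

\begin{defn}
A {\em Boothby-Wang fibration} of a co-oriented contact manifold $(X,\xi)$ is given by a contact form $\alpha$, defining $\xi$ with its co-orientation, whose Reeb flow is a free action of $\mathbb{R}/\Z$. The quotient map $p\colon X\to M$ satisfies $d\alpha=p^*\omega$ for an integral symplectic form $\omega$. The {\em divisibility} $d(K)\geq 0$ is the generator of the image of $K\colon\Hb_2(M)\to\Z$.
\end{defn}

\begin{rem}\label{rem sign}
Replacing $\alpha$ by $-\alpha$ changes the signs of $\omega$ and $K$. It does not change $d(K)$, $\Delta$ or the symplectic volume. For these numbers it therefore does not matter whether contactomorphisms preserve the co-orientation, nor that the convention in \cite{Ha} is $d\alpha=-p^*\omega$.
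\end{rem}

Until the end of Section \ref{sect base} the following are given:
\begin{enumerate}
\item A closed connected co-oriented contact manifold $(X^{2n+1},\xi)$ with $n\geq 1$.
\item Two Boothby-Wang fibrations $p_i\colon X\to (M_i,\omega_i)$ with contact forms $\alpha_i$.
\end{enumerate}

On the symplectization of $(X,\xi)$ the Liouville form can be written as $r_1\alpha_1=r_2\alpha_2$ with positive functions $r_1,r_2$. The function $r_i$ generates a free circle action with reduced space $(M_i,a\omega_i)$ at the value $a$. For $i,j\in\{1,2\}$ let $\kappa_{ij}$ be the maximum of $r_i/r_j$, which is a function on $X$. Thus $\kappa_{jj}=1$.

\begin{defn}
For $b>\kappa_{ij}a>0$ let $(Z_{ij},\Omega)$ be the closed symplectic manifold obtained from the region $\{r_j\geq a,\ r_i\leq b\}$ by a symplectic cut \cite{Le} along both boundary components. These become disjoint symplectic hypersurfaces $D_+\cong M_i$ and $D_-\cong M_j$. We denote the Gysin maps by
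\begin{equation*}
\iota_+\colon H^*(M_i)\to H^{*+2}(Z_{ij}),\qquad \iota_-\colon H^*(M_j)\to H^{*+2}(Z_{ij}),
\end{equation*}
and the restrictions of a class $c\in H^*(Z_{ij})$ to $D_\pm$ by $c_\pm$.
\end{defn}

Different choices of $a$ and $b$ give deformation equivalent triples $(Z_{ij},D_+,D_-)$. The normal bundles of $D_+$ and $D_-$ have first Chern classes $\omega_i$ and $-\omega_j$, and by Stokes' theorem
\begin{equation}\label{eq area}
[\Omega]=bD_+-aD_-.
\end{equation}
For suitable parameters $Z_{ik}$ contains a level set of $r_j$ between $D_+$ and $D_-$. Cutting along it produces an {\em upper} piece $Z_{ij}$ and a {\em lower} piece $Z_{jk}$, which meet along $M_j$.

The manifold $Z_{jj}$ is a $\CP^1$-bundle $\pr\colon Z_{jj}\to M_j$ with sections $D_\pm$. We denote the class of the fibre by $F$. We have
\begin{equation}\label{eq bundle}
D_+-D_-=\pr^*\omega_j,\qquad c_1(Z_{jj})=D_++D_--\pr^*K_j.
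\end{equation}
Every compatible almost complex structure on $M_j$ lifts to a circle-invariant compatible one on $Z_{jj}$ for which $\pr$ and the two sections are holomorphic.

Topologically, $Z_{ij}$ is $X\times[0,1]$ with $X\times\{1\}$ collapsed by $p_i$ and $X\times\{0\}$ collapsed by $p_j$. Put $t_1=1$ and $t_2=0$. The product of the identity of $X$ with the affine path from $t_j$ to $t_i$ induces a map $\nu\colon Z_{ij}\to Z_{12}$. It is the identity on $Z_{12}$ and a homeomorphism on $Z_{21}$.

\begin{defn}
Let $\Gamma=\Hb_2(Z_{12})$. For $A\in H_2(Z_{ij};\Z)$ we write $z^A$ for the monomial in the group ring $\Q[\Gamma]$ given by $\nu_*A$.
\end{defn}

Note that $z^F=1$. The maps $\nu$ on the two pieces of a cut agree along $M_j$, and their composition with the collapsing map $Z_{ik}\to Z_{ij}\cup Z_{jk}$ is homotopic to $\nu$. Hence the weights $z^A$ are multiplicative under cutting.

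\section{Gromov-Witten invariants}\label{sect GW}

We use the connected genus zero Gromov-Witten invariants of a closed symplectic manifold $(Z^{2n+2},\Omega)$, both absolute and relative to a symplectic hypersurface $D$. See \cite{LR,IP} for the theory and \cite[Section 3]{HLR} for an account which includes descendants $\tau_r(c)$. For $Z=Z_{ij}$ our notation is
\begin{equation*}
\langle (k,\beta)\,|\,\tau_{r_1}(c_1),\dotsc,\tau_{r_m}(c_m)\,|\,(l_1,x_1),(l_2,x_2),\dotsc\rangle^{\pm}_A.
\end{equation*}
The superscript $+$, $-$ or $\pm$ says that $D$ is $D_+$, $D_-$ or their union. Invariants without superscript are absolute. The pair $(k,\beta)$ is a point of contact of order $k$ with $D_+$, constrained by $\beta\in H^*(M_i)$, and the pairs on the right are points of contact with $D_-$. All points are ordered and slots which are not needed are omitted. Throughout, $T_\mu$ and $T^\mu$ are dual bases of $H^*(Z)$.

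The following four standard properties are all that we need.

\medskip
\noindent{\bf (G1) Basic properties.} The invariants are rational, multilinear and unchanged under deformations of $\Omega$ for which $D$ stays symplectic. Suppose that an invariant in class $A$ is non-zero. Then the total degree of the insertions is even, the contact orders along each component of $D$ add up to its intersection number with $A$, and $A$ is represented by a connected nodal $J$-holomorphic curve of genus zero for every compatible $J$ adapted to $D$. Only finitely many such classes have area below a given bound. An absolute invariant $\langle c_1,\dotsc,c_m\rangle_A$ vanishes unless the degrees add up to $2(n-2+c_1(Z)(A)+m)$. For $A=0$ an absolute invariant is zero if $m<3$. Otherwise it is $\int_Zc_1\cdots c_m$ times the integral of the descendant classes over $\overline{\mathcal{M}}_{0,m}$.

\medskip
\noindent{\bf (G2) Universal equations} (see \cite[Section 1]{LT}). For $h\in H^2(Z)$ and $A\neq0$ the {\em divisor equation} holds:
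\begin{equation*}
\langle h,\tau_{r_1}(c_1),\dotsc\rangle_A=h(A)\langle\tau_{r_1}(c_1),\dotsc\rangle_A+\sum_{r_l>0}\langle\dotsc,\tau_{r_l-1}(hc_l),\dotsc\rangle_A.
\end{equation*}
Let $s$ be a formal linear combination of descendants of even classes and put $\la\cdots\ra_A=\sum_m\frac{1}{m!}\langle\cdots,s,\dotsc,s\rangle_A$, with $m$ copies of $s$. For even classes $c_1,\dotsc,c_4$ the expression
\begin{equation*}
(c_1,c_2\,|\,c_3,c_4)_A=\sum_{A'+A''=A}\sum_\mu\la c_1,c_2,T_\mu\ra_{A'}\la T^\mu,c_3,c_4\ra_{A''}
\end{equation*}
is symmetric in all four classes. This is the {\em WDVV equation}. The {\em topological recursion relation} is
\begin{equation*}
\la\tau_{r+1}(c_1),c_2,c_3\ra_A=\sum_{A'+A''=A}\sum_\mu\la\tau_r(c_1),T_\mu\ra_{A'}\la T^\mu,c_2,c_3\ra_{A''}.
\end{equation*}

\medskip
\noindent{\bf (G3) The degeneration formula} (\cite{LR}, \cite[Section 3]{HLR}; see \cite[Theorem 12.3]{IP} for the version with $D\neq\emptyset$, and \cite{TZ} for a critical comparison of the two approaches). Suppose that $Z$ is cut, away from $D$, into pieces $Z'$ and $Z''$ which meet along $Y$. Suppose also that each interior insertion is the pull-back of a chosen class on $Z'\cup_YZ''$. Then the sum of an invariant of $(Z,D)$ over all classes with a given image in $H_2(Z'\cup_YZ'';\Z)$ is a sum over trees. Each vertex belongs to one of the pieces and carries a homology class and some of the marked points, and the classes add up to the given one. Each edge joins the two pieces and carries an order $k\geq 1$. The contribution of a tree is the product of the relative invariants of its vertices and of the orders of its edges, divided by the number of its automorphisms. Here interior insertions are restricted to the pieces, and at the two ends of an edge one inserts $(k,e_\mu)$ and $(k,e^\mu)$ and sums over dual bases of $H^*(Y)$.

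\medskip
\noindent{\bf (G4) Fibre classes} (\cite[Section 1]{MP}, \cite[Sections 5 and 7]{HLR}). On $Z_{jj}$ we have
\begin{equation*}
\langle(1,\beta)\rangle^+_F=\int_{M_j}\beta,\qquad \langle\pt\,|\,(1,x)\rangle^-_F=\epsilon(x),\qquad\langle(1,\beta)\,|\,(1,x)\rangle^\pm_F=\int_{M_j}\beta x,
\end{equation*}
\begin{equation*}
\langle(k,\beta)\,|\,\tau_r(\iota_-x)\rangle^+_{kF}=\begin{cases}0&\text{if $r<k-1$,}\\ \frac{1}{k!}\int_{M_j}\beta x&\text{if $r=k-1$.}\end{cases}
\end{equation*}
The first three count fibres. The last one reduces to the invariant $\langle(k)\,|\,\tau_{k-1}(\pt)\rangle=1/k!$ of $\CP^1$.

\medskip
The freedom in the choice of the parameters $a$ and $b$ restricts the classes which can occur.

\begin{lem}\label{lem positive}
Suppose that some absolute or relative invariant of $Z_{ij}$ in class $A$ is non-zero. Then
\begin{equation*}
A\cdot D_+\geq0\quad\text{and}\quad A\cdot D_-\leq\kappa_{ij}\,A\cdot D_+.
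\end{equation*}
If $A\cdot D_+=A\cdot D_-=0$, then $A=0$. If $i=j$ and $A\cdot D_+=A\cdot D_-=k$, then $A=kF$.
\end{lem}
\begin{proof}
If $A\neq 0$, then (G1) and \eqref{eq area} give $b\,A\cdot D_+>a\,A\cdot D_-$ whenever $b>\kappa_{ij}a>0$. This proves the first two claims. In the last case choose $J$ so that $\pr$ is holomorphic. By \eqref{eq bundle} the projection of a curve in class $A$ has area zero, so the curve lies in a fibre.
\end{proof}

\section{Cobordism maps}\label{sect maps}

We begin with a topological consequence of the degeneration formula.

\begin{lem}\label{lem surjective}
The restriction maps from $H^*(Z_{12})$ to $H^*(M_1)$ and to $H^*(M_2)$ are surjective, and $p_1^*H^*(M_1)=p_2^*H^*(M_2)$.
\end{lem}
\begin{proof}
Suppose that $x\in H^*(M_2)$ satisfies $\iota_-x=0$ in $H^*(Z_{12})$. For $\beta\in H^*(M_2)$ consider the invariant $\langle(1,\beta)\,|\,\iota_-x\rangle^+_F=\int\beta x$ of $Z_{22}$. By Lemma \ref{lem positive} no other class with the same intersection numbers as $F$ has non-zero invariants. Hence (G3) computes this number from the cut into the upper piece $Z_{21}$ and the lower piece $Z_{12}$. The insertion comes from a class on the union whose restriction is $0$ on the upper piece and $\iota_-x=0$ on the lower piece. Every tree therefore contributes zero. Since $\beta$ was arbitrary, $x=0$.

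Thus $\iota_-$ is injective, and by Poincar\'e duality the restriction to $M_2$ is surjective. In view of the Mayer-Vietoris sequence
\begin{equation*}
H^*(Z_{12})\longrightarrow H^*(M_1)\oplus H^*(M_2)\longrightarrow H^*(X)
\end{equation*}
this is equivalent to $p_2^*H^*(M_2)\subset p_1^*H^*(M_1)$. Exchanging the two fibrations gives the opposite inclusion, and with it the surjectivity of the restriction to $M_1$.
\end{proof}

From now on all insertions have even degree. Let $V_j=H^{ev}(M_j)$, with scalars extended where necessary. Let $u=(u_1,u_2,\dotsc)$ be a sequence of variables with values in $V_j$. As a contact condition, $u$ stands for $\sum_l(l,u_l)$.

\begin{defn}
For $k\geq 1$ we define $\Psi_{ij}(u)_k\in V_i$ by invariants of $Z_{ij}$ with $m$ copies of $u$:
\begin{equation*}
\int_{M_i}\beta\,\Psi_{ij}(u)_k=k\sum_{A}\sum_{m\geq0}\frac{z^A}{m!}\langle(k,\beta)\,|\,u,\dotsc,u\rangle^\pm_A.
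\end{equation*}
We single out the coordinate $\rho(u)=\epsilon(u_1)$.
\end{defn}

By Lemma \ref{lem positive} the contact orders along $D_-$ add up to at most $\kappa_{ij}k$. Hence $\Psi_{ij}(u)_k$ is a {\em polynomial} over $\Q[\Gamma]$ in the coordinates of those $u_l$ with $l\leq\kappa_{ij}k$.

To study these polynomials we evaluate them on certain power series. Let $\Lambda$ be the field of formal Laurent series in $y^{-1}$ over the quotient field of $\Q[\Gamma]$. Fix an integer $N\geq\kappa_{12}$ and variables $s_0,\dotsc,s_{N-1}$ with values in $V_2$, and let $\Lambda[[s]]$ be the ring of power series in their coordinates. On $Z_{12}$ and $Z_{22}$ we use the insertion
\begin{equation*}
s=\sum_{r=0}^{N-1}\tau_r(\iota_-s_r).
\end{equation*}

\begin{defn}
For $i=1,2$ and $k\geq 1$ we define $E_i(s)_k\in V_i\otimes\Lambda[[s]]$ by invariants of $Z_{i2}$:
\begin{equation*}
\int_{M_i}\beta\,E_i(s)_k=k\sum_A\sum_{m\geq0}\frac{z^Ay^{A\cdot D_-}}{m!}\langle(k,\beta)\,|\,s,\dotsc,s\rangle^+_A.
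\end{equation*}
For the absolute invariants of $Z_{i2}$ and $k\geq 0$ we put
\begin{equation*}
\la\cdots\ra^{(i)}_k=\sum_{A\cdot D_+=k}z^Ay^{A\cdot D_-}\la\cdots\ra_A\in\Lambda[[s]],\qquad g_i(s)=\la\pt\ra^{(i)}_1.
\end{equation*}
\end{defn}

These series are well defined by Lemma \ref{lem positive} and the finiteness statement in (G1). A {\em constant} will mean an element of $\Q[\Gamma]$.

\begin{lem}\label{lem compose}
The following identities hold:
\begin{enumerate}
\item $\Psi_{12}\circ\Psi_{21}=\Psi_{11}$ and $E_1=\Psi_{12}\circ E_2$.
\item $\rho(\Psi_{11}(u))=\rho(u)+\text{constant}$.
\item $g_i(s)=\rho(E_i(s))+\text{constant}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), cut $Z_{11}$ into $Z_{12}$ and $Z_{21}$, and cut $Z_{12}$ into $Z_{12}$ and $Z_{22}$. In the second case the insertions $s$ are placed on the lower piece. By Lemma \ref{lem positive} an upper vertex with an edge has a point of contact with $D_+$. There is only one such point, so there is exactly one upper vertex. As the graph is a tree, every lower vertex has exactly one edge, and by parity only even classes occur on this edge. Summing over all possibilities for one lower vertex and its edge, including the factor given by the order, produces the contact condition $\Psi_{21}(u)$ or $E_2(s)$, respectively, at the upper vertex. This proves (a).

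In (b) the contributing classes have $A\cdot D_+=1$ and $A\cdot D_-\in\{0,1\}$. The value $0$ gives a constant. The value $1$ forces $A=F$, which gives $\rho(u)$ by (G4).

For (c), cut $Z_{i2}$ into $Z_{ii}$ and $Z_{i2}$, with $\pt$ on the upper piece and $s$ on the lower piece. Trees without edges consist of one upper vertex and contribute a constant. In any other tree each upper vertex has a class with $A\cdot D_+\geq A\cdot D_-\geq1$. So there is a single upper vertex, of class $F$, with one edge of order one. By (G4) it imposes the condition $(1,\pt)$ on the lower vertex, and we obtain $\rho(E_i(s))$.
\end{proof}

\begin{lem}\label{lem coordinates}
The coordinates of $E_2(s)_k-E_2(0)_k$ for $1\leq k\leq N$ form a system of formal coordinates of $\Lambda[[s]]$. At $s=0$ we have $g_2=y+O(1)$ and $\la D_-,\pt\ra^{(2)}_1=y+O(1)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem positive} the highest possible power of $y$ in $E_2(s)_k$ is $y^k$, and its coefficient comes from the class $kF$. Hence at $s=0$
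\begin{equation*}
\partial E_2(s)_k/\partial s_r=y^k\bigl(C_{k,r}+O(y^{-1})\bigr),
\end{equation*}
with endomorphisms $C_{k,r}$ of $V_2$. By (G4) we have $C_{k,r}=0$ for $r<k-1$ and $C_{k,k-1}=\mathrm{id}/(k-1)!$. The square block matrix $(C_{k,r})$ is triangular and invertible. Hence the Jacobian is invertible over $\Lambda$, and the formal inverse function theorem applies. The last statement follows from Lemma \ref{lem compose}(c), (G4) and the divisor equation.
\end{proof}

\section{Curves through a point}\label{sect point}

For $C\in\Gamma$ let $\langle\cdots\rangle_C$ be the sum of the invariants of $Z_{12}$ over all integral lifts of $C$. This section is devoted to the following result.

\begin{thm}\label{thm class}
Among the classes $C\in\Gamma$ with $C\cdot D_+=1$ and $C\cdot D_-\geq1$ there is exactly one with $\langle\pt\rangle_C\neq0$. This class $A_*$ satisfies
\begin{equation*}
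A_*\cdot D_-=1\quad\text{and}\quad c_1(Z_{12})(A_*)=2.
\end{equation*}
\end{thm}

The plan is to show that $\rho\circ\Psi_{12}$ is a polynomial in the single variable $\rho$. It then has a polynomial inverse and must be linear. We first deal with the classes that have intersection number zero with $D_+$.

\begin{lem}\label{lem local}
Let $x\in V_2$, $\beta\in V_i$ and $c,c',\dotsc\in H^{ev}(Z_{i2})$. Then:
\begin{enumerate}
\item $\la\tau_r(\iota_-x),c,c',\dotsc\ra^{(i)}_0=\la\tau_r(\iota_-x),\pr^*c_-,\pr^*c'_-,\dotsc\ra^{(2)}_0$.
\item $\la\iota_+\beta,c,c'\ra^{(i)}_0=\int_{Z_{i2}}(\iota_+\beta)cc'$.
\end{enumerate}
\end{lem}
\begin{proof}
Cut $Z_{i2}$ into $Z_{i2}$ and $Z_{22}$. The part below the cut is a disc bundle over $D_-$, so $c$ comes from a class on the union which is $\pr^*c_-$ on the lower piece. We place $\iota_-x$ and $s$ on the lower piece and $\iota_+\beta$ on the upper piece. By Lemma \ref{lem positive} every upper vertex has intersection number zero with $D_+$, and therefore has no edges. So each tree consists of one vertex.

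In (a) this vertex is a lower one, and both sides are equal to the same sum of invariants of $(Z_{22},D_+)$. In (b) it is an upper one, so only classes with $A\cdot D_-=0$ contribute to the sum. This leaves $A=0$. The claim follows from (G1), because $(\iota_+\beta)(\iota_-s_r)=0$.
\end{proof}

\begin{defn}
For $x,x'\in V_2$ and $r\geq1$ we define elements $x\circ x'$ and $S_r(x)$ of $V_2\otimes\Lambda[[s]]$ by requiring that for all $w\in V_2$
\begin{align*}
\int_{M_2}(x\circ x')w&=\la\iota_-x,\pr^*x',\pr^*w\ra^{(2)}_0,\\
\int_{M_2}S_r(x)w&=\la\tau_{r-1}(\iota_-x),\pr^*w\ra^{(2)}_0.
\end{align*}
We also put $S_0(x)=x$.
\end{defn}

These operations depend only on the second fibration. By Lemma \ref{lem positive},
\begin{equation}\label{eq classical}
x\circ x'=xx'+O(y^{-1})\quad\text{at $s=0$}.
\end{equation}

\begin{lem}\label{lem relations}
Let $x\in V_2$, $\beta\in V_i$ and $c\in H^{ev}(Z_{i2})$. Then
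\begin{align}
\la\iota_-x,\iota_+(c_+\beta)\ra^{(i)}_1&=\la\iota_-(x\circ c_-),\iota_+\beta\ra^{(i)}_1+\la\iota_-x,c,\iota_+(\omega_i\beta)\ra^{(i)}_1,\label{eq wdvv}\\
\la\tau_r(\iota_-x),\pt\ra^{(i)}_1&=\la\iota_-S_r(x),\pt\ra^{(i)}_1.\label{eq trr}
\end{align}
\end{lem}
\begin{proof}
We drop the superscript. The product of $D_+$ with any class in the image of $\iota_-$ is zero. Hence by the divisor equation an insertion $D_+$ can be added to or removed from the brackets $\la\cdots\ra_1$ which occur below. We sum the equations of (G2) over all $A$ with $A\cdot D_+=1$. By Lemma \ref{lem positive}, in each product one factor is of the form $\la\cdots\ra_0$ and the other of the form $\la\cdots\ra_1$. By parity only even $T_\mu$ contribute. Lemma \ref{lem local} gives
\begin{equation*}
\sum_\mu\la\iota_-x,c,T_\mu\ra_0T^\mu=\iota_-(x\circ c_-),\qquad\sum_\mu\la\iota_+\beta,c,T^\mu\ra_0T_\mu=\iota_+(c_+\beta).
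\end{equation*}
The class $D_+$ restricts to $0$ on $D_-$ and to $\omega_i$ on $D_+$. It follows that $(\iota_-x,D_+\,|\,c,\iota_+\beta)$ sums to the left side of \eqref{eq wdvv}, and that $(\iota_-x,c\,|\,D_+,\iota_+\beta)$ sums to the right side. So \eqref{eq wdvv} is the WDVV equation.

For $r\geq 1$ apply the topological recursion relation to $\la\tau_r(\iota_-x),D_+,\pt\ra_1$. We have $\la T^\mu,D_+,\pt\ra_0=0$ by Lemma \ref{lem local}(b), and $\sum_\mu\la\tau_{r-1}(\iota_-x),T_\mu\ra_0T^\mu=\iota_-S_r(x)$ by Lemma \ref{lem local}(a). This proves \eqref{eq trr}.
\end{proof}

\begin{lem}\label{lem proportional}
The differentials of $g_1$ and $g_2$ with respect to $s$ satisfy $dg_1=f\,dg_2$ for some $f\in\Lambda[[s]]$.
\end{lem}
\begin{proof}
Define $\Lambda[[s]]$-linear maps on $V_2\otimes\Lambda[[s]]$ by
\begin{equation*}
\lambda_i(x)=\la\iota_-x,\pt\ra^{(i)}_1,\qquad L(x)=1\circ x.
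\end{equation*}
The map $L$ is invertible by \eqref{eq classical}. Every $w\in V_2$ is of the form $c_-$ with $c\in H^{ev}(Z_{i2})$. This is clear for $i=2$ and is Lemma \ref{lem surjective} for $i=1$. Now use \eqref{eq wdvv} with $x=1$ and $\beta=\pt$. Since $\omega_i\pt=0$ and $c_+\pt=\epsilon(w)\pt$, it reads $\epsilon(w)\lambda_i(1)=\lambda_i(Lw)$. Hence
\begin{equation*}
\lambda_i(x)=\lambda_i(1)\,\epsilon(L^{-1}x).
\end{equation*}
By \eqref{eq trr} the derivative of $g_i$ with respect to $s_r$ in the direction $x$ is
\begin{equation*}
\la\tau_r(\iota_-x),\pt\ra^{(i)}_1=\lambda_i(1)\,\epsilon(L^{-1}S_r(x)).
\end{equation*}
The second factor is independent of $i$, and $\lambda_2(1)$ is invertible by Lemma \ref{lem coordinates}. We can take $f=\lambda_1(1)/\lambda_2(1)$.
\end{proof}

\begin{prop}\label{prop linear}
We have $\rho(\Psi_{12}(u))=\gamma\rho(u)+\text{constant}$, where $\gamma$ is a unit of $\Q[\Gamma]$.
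\end{prop}
\begin{proof}
Let $v_0=\rho,v_1,\dotsc,v_m$ be the coordinates of $u_1,\dotsc,u_N$ in a homogeneous basis of $V_2$. Then $P=\rho\circ\Psi_{12}$ is a polynomial in these variables. Write $v_l(s)=v_l(E_2(s))$. By Lemma \ref{lem compose} the series $g_1$ and $g_2$ differ by constants from $P(v(s))$ and $v_0(s)$. So Lemma \ref{lem proportional} says that
\begin{equation*}
\sum_{l=0}^m\frac{\partial P}{\partial v_l}(v(s))\,dv_l(s)=f\,dv_0(s).
\end{equation*}
By Lemma \ref{lem coordinates} the $v_l(s)-v_l(0)$ are formal coordinates. Hence for $l\geq1$ the Taylor expansion of the polynomial $\partial P/\partial v_l$ at the point $v(0)\in\Lambda^{m+1}$ is zero. Therefore $P$ is a polynomial in $\rho$ alone.

The same argument with the fibrations exchanged shows that $P'=\rho\circ\Psi_{21}$ is a polynomial in $\rho$ alone. By Lemma \ref{lem compose}(a) and (b),
\begin{equation*}
P(P'(\rho))=\rho+\text{constant}.
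\end{equation*}
As $\Q[\Gamma]$ is an integral domain, both polynomials have degree one and the product of their leading coefficients is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm class}]
By Proposition \ref{prop linear} and Lemmas \ref{lem compose} and \ref{lem coordinates},
\begin{equation*}
\sum_{C\cdot D_+=1}\langle\pt\rangle_C\,z^Cy^{C\cdot D_-}=g_1(0)=\gamma g_2(0)+\text{constant}=\gamma y+O(1).
\end{equation*}
Since $\Gamma$ is free abelian, the unit $\gamma$ is a non-zero rational multiple of a single monomial $z^{A_*}$. Comparing the coefficients of the positive powers of $y$ proves all claims except the one on the Chern number. That one is the dimension condition in (G1) for $\langle\pt\rangle_{A_*}\neq0$.
\end{proof}

\section{Invariants of the base}\label{sect base}

\begin{defn}
We say that $K+[\omega]$ is {\em non-negative on holomorphic spheres} if $(M,\omega)$ has a compatible almost complex structure $J$ such that $K+[\omega]$ is non-negative on every $J$-holomorphic sphere.
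\end{defn}

\begin{ex}
This holds if $M$ is symplectically aspherical, or if $M$ is K\"ahler and $K+[\omega]$ is nef. By Mori's cone theorem the second case includes every projective manifold with a K\"ahler form in the class $m\,c_1(\mathcal{L})$, where $\mathcal{L}$ is ample and $m\geq n+1$.
\end{ex}

\begin{thm}\label{main}
Let $(X,\xi)$ be a closed connected co-oriented contact manifold of dimension $2n+1\geq 3$ with two Boothby-Wang fibrations $p_i\colon X\to(M_i,\omega_i)$, $i=1,2$. Then:
\begin{enumerate}
\item There is an isomorphism $\phi\colon\Hb_2(M_1)\to\Hb_2(M_2)$ with $\phi\circ p_{1*}=p_{2*}$, $\phi^*[\omega_2]=[\omega_1]$ and $\phi^*K_2=K_1$. In particular, $d(K_1)=d(K_2)$.
\item The fibres of $p_1$ and $p_2$ define the same element of $\pi_1(X)$, and $\pi_1(M_1)\cong\pi_1(M_2)$.
\item The images of $p_1^*$ and $p_2^*$ in $H^*(X;\Q)$ coincide, and $b_k(M_1)=b_k(M_2)$ for all $k$.
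\item If $K_2+[\omega_2]$ is non-negative on holomorphic spheres, then $\phi^*$ preserves the $n$-fold cup product form on rational second cohomology. In particular, $\int_{M_1}\omega_1^n=\int_{M_2}\omega_2^n$.
\end{enumerate}
\end{thm}

We prove the four parts in turn, writing $Z=Z_{12}$.

\begin{proof}[Proof of (a)]
By Lemma \ref{lem surjective} the inclusions embed $\Hb_2(M_1)$ and $\Hb_2(M_2)$ into $\Gamma$. The complement of either hypersurface $D_\pm$ deformation retracts onto the other one. The exact sequences of the pairs $(Z,Z\setminus D_\pm)$ and the Thom isomorphism therefore identify
\begin{equation*}
\Hb_2(M_1)=\{B\in\Gamma\mid B\cdot D_-=0\},\qquad\Hb_2(M_2)=\{B\in\Gamma\mid B\cdot D_+=0\}.
\end{equation*}
Since $A_*\cdot D_\pm=1$, both groups map isomorphically onto $\Gamma/\Z A_*$. This defines
\begin{equation*}
\phi(B)=B-\omega_1(B)A_*.
\end{equation*}
Classes coming from $X$ are fixed, so $\phi\circ p_{1*}=p_{2*}$. If $h\in H^2(Z)$ vanishes on $A_*$, then $\phi^*h_-=h_+$. By Theorem \ref{thm class} this applies to the classes
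\begin{equation*}
D_+-D_-\quad\text{and}\quad D_++D_--c_1(Z).
\end{equation*}
The first restricts to $\omega_1$ and $\omega_2$. By adjunction the second restricts to $K_1$ and $K_2$.
\end{proof}

\begin{proof}[Proof of (b)]
The fibre of $p_i$ is an orbit of a circle action, so it defines a central element $f_i\in\pi_1(X)$, and $\pi_1(M_i)=\pi_1(X)/\langle f_i\rangle$. By (G1) some lift of $A_*$ is represented by a connected curve of genus zero, hence by a smooth map $S^2\to Z$ transverse to $D_\pm$. Remove small discs around the intersection points. What remains is a planar surface in $Z\setminus(D_+\cup D_-)\simeq X$. The positive meridians of $D_-$ and $D_+$ are $f_2$ and $f_1^{-1}$. These elements are central and both intersection numbers are $1$, so the planar surface gives the relation $f_2f_1^{-1}=1$.
\end{proof}

\begin{proof}[Proof of (c)]
The images coincide by Lemma \ref{lem surjective}. Let $a_k$ be the dimension of the common image in degree $k$ and let $M$ be either base. By the Gysin sequence, multiplication by $\omega$ from $H^{k-2}(M)$ to $H^k(M)$ has rank $b_k(M)-a_k$. It is dual to the multiplication from $H^{2n-k}(M)$ to $H^{2n-k+2}(M)$, which has rank $b_{k-2}(M)-a_{2n-k+2}$. Thus
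\begin{equation*}
b_k(M)-b_{k-2}(M)=a_k-a_{2n-k+2},
\end{equation*}
and this determines the Betti numbers inductively.
\end{proof}

\begin{proof}[Proof of (d)]
We set $s=0$ and omit $y$, whose exponent is determined by that of $z$. Put $e(B)=-B\cdot D_-$. Let $\Gamma_0\subset\Gamma$ consist of $0$ and the classes $B$ with $B\cdot D_+=0$ and $e(B)>0$. Let $\mathcal{V}$ be the space of formal sums $\sum_{B\in\Gamma_0}x_Bz^B$ with $x_B\in V_2$ and with finitely many terms for each value of $e(B)$. By Lemma \ref{lem positive} we have $x\circ x'\in\mathcal{V}$ for $x,x'\in V_2$, and its term with $B=0$ is $xx'$.

Let $A$ be a class in $Z_{22}$ which contributes to this product. Lifting the given almost complex structure of $M_2$, we see that $\pr_*A$ is a sum of classes of holomorphic spheres. Since $A\cdot D_+=0$, equation \eqref{eq bundle} gives
\begin{equation*}
c_1(Z_{22})(A)=-(K_2+\omega_2)(\pr_*A)\leq0.
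\end{equation*}
By the dimension condition the corresponding term of $x\circ x'$ has degree
\begin{equation}\label{eq degree}
\deg x+\deg x'-2c_1(Z_{22})(A)\geq\deg x+\deg x'.
\end{equation}

Define a linear map $\Theta\colon\mathcal{V}\to V_1$ by
\begin{equation*}
\int_{M_1}\beta\,\Theta(xz^B)=\langle\iota_-x,\iota_+\beta\rangle_{A_*-B}.
\end{equation*}
It is well defined, because $(A_*-B)\cdot D_-=1+e(B)$ and the invariant vanishes once this number exceeds $\kappa_{12}$. Let $h\in H^2(Z)$. Taking the coefficient of $z^{A_*-B}$ in \eqref{eq wdvv} with $c=h$ and using the divisor equation, we get
\begin{equation}\label{eq theta}
h_+\Theta(xz^B)=\Theta\bigl((x\circ h_-)z^B\bigr)+h(A_*-B)\,\omega_1\Theta(xz^B).
\end{equation}
For $h=D_-$ this says $(1+e(B))\,\omega_1\Theta(xz^B)=\Theta((x\circ\omega_2)z^B)$. Now suppose that $h(A_*)=0$. Substituting the last identity into \eqref{eq theta} gives $h_+\Theta(v)=\Theta(R_hv)$ for all $v\in\mathcal{V}$, where
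\begin{equation*}
R_h(xz^B)=\Bigl(x\circ h_--\frac{h(B)}{1+e(B)}\,x\circ\omega_2\Bigr)z^B.
\end{equation*}
By \eqref{eq degree} the operator $R_h$ raises the cohomological degree by at least two. Modulo the terms with $B\neq 0$ it is the cup product with $h_-$. Hence for classes $h^1,\dotsc,h^n\in H^2(Z)$ which vanish on $A_*$ there are rational numbers $t_B$ with
\begin{equation*}
R_{h^1}\cdots R_{h^n}(1)=\sum_{B\in\Gamma_0}t_B\,\pt\,z^B,\qquad t_0=\int_{M_2}h^1_-\cdots h^n_-.
\end{equation*}
We apply $\Theta$ and integrate over $M_1$. The divisor equation gives $\epsilon(\Theta(1))=\langle\pt\rangle_{A_*}$ and $\int\Theta(\pt\,z^B)=\langle\pt\rangle_{A_*-B}$. Therefore
\begin{equation*}
\langle\pt\rangle_{A_*}\int_{M_1}h^1_+\cdots h^n_+=\sum_{B\in\Gamma_0}t_B\langle\pt\rangle_{A_*-B}.
\end{equation*}
By Theorem \ref{thm class} only $B=0$ contributes on the right, and $\langle\pt\rangle_{A_*}\neq0$. So the two cup products agree. Since $\Hb_2(M_2)\cong\Gamma/\Z A_*$, every class in $H^2(M_2)$ is of the form $h_-$ with $h(A_*)=0$, and then $h_+=\phi^*h_-$. This proves the claim.
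\end{proof}

If $X$ is simply-connected, then $[\omega_i]$ is indivisible and its kernel on $H_2(M_i;\Z)$ is the image of $H_2(X;\Z)$, see \cite[Section 4]{Ha}. Hence the residues $\Delta_i$ of the introduction are well defined. Part (a) of the theorem and Remark \ref{rem sign} give:

\begin{cor}\label{cor simply}
Let $\xi_1$ and $\xi_2$ be Boothby-Wang contact structures on a closed simply-connected manifold of any dimension. If they are equivalent, then $d(K_1)=d(K_2)$ and $\Delta_1\equiv\Delta_2$ modulo the common level.
\end{cor}

\section{Applications}\label{sect applications}

To apply these results in higher dimensions we need different bases which lead to the same almost contact manifold. Two almost contact manifolds are called {\em equivalent} if a diffeomorphism takes the first structure to one homotopic to the second.

Let $n\geq4$ be even and let $\ell\geq2$, $q\geq n+1$ and $a\geq1$ be integers. Let $M$ be a smooth hypersurface of bidegree $(\ell,q)$ in $\CP^1\times\CP^n$. By the Lefschetz hyperplane theorem the inclusion is $n$-connected, so the hyperplane classes $x$ and $h$ of the two factors form a basis of $H^2(M;\Z)$. We restrict to $M$ a product K\"ahler form $\omega$ in the class $ax+h$ and denote the Boothby-Wang manifold by $X=X(\ell,q,a)$. The canonical class
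\begin{equation*}
K=(\ell-2)x+(q-n-1)h
\end{equation*}
is nef, so all parts of Theorem \ref{main} apply. The manifold $X$ is simply-connected, $H^2(X;\Z)$ is generated by $x$, and $h=-ax$ on $X$. Hence
\begin{equation}\label{eq numbers}
\begin{aligned}
d(\xi)&=|a(q-n-1)-(\ell-2)|,&\qquad\Delta&=n+1-q,\\
d(K)&=\gcd(\ell-2,q-n-1),&\qquad\textstyle\int_M\omega^n&=\ell+naq.
\end{aligned}
\end{equation}
The higher Chern classes of $\xi$ vanish, since $x^2=0$. Expanding the total Chern class $(1+2x)(1+h)^{n+1}/(1+\ell x+qh)$ of $M$ gives
\begin{equation}\label{eq euler}
\chi(M)=2\chi_q+(n+1)\,\ell\,(q-1)^n.
\end{equation}
Here $\chi_q$ is the Euler characteristic of a smooth hypersurface of degree $q$ in $\CP^n$, a polynomial in $q$ with integer coefficients.

\begin{lem}\label{lem diffeo}
Let $b=b_n(M)-2$. The manifold $X(\ell,q,a)$ is the connected sum of a linear $S^{2n-1}$-bundle over $S^2$, a homotopy sphere, and $b$ bundles over $S^{n+1}$ with fibre $S^n$. At most one of these $b$ bundles is non-trivial, and then it is the unit tangent bundle.
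\end{lem}
\begin{proof}
The manifold $X$ is the preimage of $M$ in the sphere bundle of $\mathcal{O}(-a)^{n+1}\to\CP^1$. Hence the projection $X\to S^2$ is $n$-connected. The odd cohomology of $M$ vanishes and $b_{n+2}(M)=2$. By the Gysin sequence and the hard Lefschetz theorem, $H_n(X;\Z)\cong H^{n+1}(X;\Z)$ is free of rank $b$.

Inside the sphere bundle $X$ is the transverse zero set of a section of the pull-back of $\mathcal{O}(\ell-qa)\to\CP^1$. Extend this section transversely over the disc bundle. Its zero set is a compact manifold $W^{2n+2}$ with boundary $X$ whose stable tangent bundle is pulled back by a map $f\colon W\to S^2$. By surgery in the interior we can make $f$ $(n+1)$-connected while keeping this property \cite[Theorem 1.2]{W3}. Then the pair $(W,X)$ is $n$-connected. By duality the reduced integral homology of $W$ consists of $\Z$ in degree $2$ and a free group in degree $n+1$. By the relative Hurewicz theorem the latter has a basis of spheres on which $f$ is null-homotopic.

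These spheres can be thickened to an embedded handlebody $W'\subset W$ with one $0$-handle and handles of index $n+1$, see \cite{W2}. Let $W_0$ be a tubular neighbourhood of a 2-sphere which generates $\pi_2(W)$, chosen disjoint from $W'$. The inclusion of the boundary connected sum of $W_0$ and $W'$ into $W$ is a homology equivalence, and the region between their boundaries is a simply-connected h-cobordism. Thus $X\cong\partial W_0\#\partial W'$.

By \cite{W1} the handlebody $W'$ is determined by its skew-symmetric intersection form and the normal bundles of embedded $(n+1)$-spheres. These bundles are stably trivial, so they lie in the group of order at most two generated by $TS^{n+1}$. The cokernel of the intersection form is $H_n(X;\Z)\cong\Z^b$. Hence the form is the sum of a unimodular form and the zero form of rank $b$. The first summand contributes a homotopy sphere to the boundary. On the second summand the normal bundle is additive, so in a suitable basis it is non-trivial on at most one basis element.
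\end{proof}

\begin{lem}\label{lem finite}
The manifolds $X(\ell,q,a)$ with given values of $\chi(M)$ and $d(\xi)$ fall into finitely many equivalence classes of almost contact manifolds. If $n\equiv2$ or $4\bmod8$, the number of classes is bounded by a constant which depends only on $n$.
\end{lem}
\begin{proof}
The Euler characteristic determines $b$. By Lemma \ref{lem diffeo} the number of oriented diffeomorphism types is bounded in terms of $n$. Each of them has the homotopy type of a complex with one cell in each of the dimensions $0,2,2n-1,2n+1$, with $b$ cells in each of the dimensions $n,n+1$, and with zero cellular differential.

Almost contact structures are sections of a bundle with simply-connected fibre $SO(2n+1)/U(n)$. For $j\leq2n$ the $j$-th homotopy group of the fibre is $\pi_j(SO/U)$. This is $\Z$ for $j\equiv2\bmod4$, it is $\Z_2$ for $j\equiv0,7\bmod8$, and it is zero otherwise. The group in degree $2n+1$ is finite because $n$ is even \cite{Ma}. For $j\equiv2\bmod4$ the map $\pi_j(SO/U)\to\pi_j(BU)$ is injective. So if two sections agree on the $(j-1)$-skeleton, their Chern classes $c_{j/2}$ differ by a fixed non-zero multiple of their difference cochain.

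In our situation there are at most two possibilities for $c_1$ and the higher Chern classes vanish. Proceeding skeleton by skeleton, we find that the number of homotopy classes is at most twice the product, over all cells with finite coefficient group, of the order of that group. If $n\equiv2$ or $4\bmod8$, the cells of dimensions $n$ and $n+1$ contribute nothing to this product, and the bound is independent of $b$.
\end{proof}

\begin{cor}\label{cor examples}
Let $n\geq 4$ be even.
\begin{enumerate}
\item For every $d\geq 0$ some closed simply-connected $(2n+1)$-manifold carries infinitely many pairwise inequivalent Boothby-Wang contact structures of level $d$ which are all equivalent as almost contact structures.
\item Suppose that $n\equiv 2$ or $4\bmod 8$. For every $N$ some closed simply-connected $(2n+1)$-manifold carries $N$ Boothby-Wang contact structures which are equivalent as almost contact structures and are pairwise distinguished by $d(K)$. There are also such families in which $d(K)=1$ throughout and the members are pairwise distinguished by $\Delta$.
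\end{enumerate}
\end{cor}
\begin{proof}
For (a) take $X(d+2,n+1,a)$ with $a\geq1$. The hypersurface $M$ is fixed. By \eqref{eq numbers} the level is $d$ and the volumes are pairwise different. The contact structures are inequivalent by Theorem \ref{main}(d), and by Lemma \ref{lem finite} infinitely many of them are equivalent as almost contact structures.

For (b) we choose odd positive integers $m_1,m_2,\dotsc$, all congruent to $2\bmod n+1$, such that the products $m_i(m_i+n)$ are pairwise coprime. This can be done inductively with the Chinese remainder theorem: such a product is prime to $2(n+1)$, and modulo any other prime we can avoid the residues $0$ and $-n$. Take an arbitrarily large finite number of the $m_i$ and put $q_i=m_i+n+1$. The $q_i$ are congruent modulo $n+1$, so $2\chi_{q_i}=e+(n+1)e_i$ for some integers $e,e_i$.

Fix $\delta\in\{2,3\}$ and choose a large integer $T$ such that for all $i$
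\begin{equation*}
T\equiv e_i+\delta(m_i+n)^n\mod m_i(m_i+n)^n.
\end{equation*}
Then $\ell_i=(T-e_i)/(m_i+n)^n$ is an integer, it is at least $2$, and it is congruent to $\delta\bmod m_i$. Finally choose $d$ larger than all $m_i$ with $d\equiv2-\ell_i\bmod m_i$ for all $i$, and put $a_i=(d+\ell_i-2)/m_i$.

By \eqref{eq numbers} and \eqref{eq euler} the manifolds $X(\ell_i,q_i,a_i)$ all have level $d$ and bases of Euler characteristic $e+(n+1)T$. The residues $\Delta_i=-m_i$ are pairwise different modulo $d$. We have $d(K_i)=m_i$ if $\delta=2$ and $d(K_i)=1$ if $\delta=3$. If we start with enough of the $m_i$, the uniform bound in Lemma \ref{lem finite} gives $N$ of these manifolds which are equivalent as almost contact manifolds. Corollary \ref{cor simply} distinguishes their contact structures.
\end{proof}

\begin{rem}
In part (a) the manifold $M$, the level and $\Delta=0$ are the same for all members of the family. By \cite[Proposition 2.9.1]{EGH} the graded contact homology algebras used in \cite{Ha} are therefore isomorphic and do not separate these examples.
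\end{rem}

\begin{rem}
Theorem \ref{main} does not say that the two bases are diffeomorphic or that they have isomorphic cohomology rings. We also make no claim about the volume without the hypothesis in part (d). That hypothesis enters only through the inequality \eqref{eq degree}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AMR} M.~Abreu, L.~Macarini, A.~Rocha-Neves, {\em Contact flexibility and rigidity for toric Gorenstein prequantizations and Ehrhart theory of toric diagrams}, arXiv:2604.23848.

\bibitem{BoWa} W.~M.~Boothby, H.~C.~Wang, {\em On contact manifolds}, Ann. of Math. {\bf 68} (1958), 721--734.

\bibitem{BP} C.~P.~Boyer, J.~Pati, {\em On the equivalence problem for toric contact structures on $S^3$-bundles over $S^2$}, Pacific J. Math. {\bf 267} (2014), 277--324.

\bibitem{EGH} Y.~Eliashberg, A.~Givental, H.~Hofer, {\em Introduction to symplectic field theory}, Geom. Funct. Anal. 2000, Special Volume, Part II, 560--673.

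\bibitem{Ha} M.~J.~D.~Hamilton, {\em Inequivalent contact structures on Boothby-Wang 5-manifolds}, arXiv:1001.1953.

\bibitem{HLR} J.~Hu, T.-J.~Li, Y.~Ruan, {\em Birational cobordism invariance of uniruled symplectic manifolds}, Invent. Math. {\bf 172} (2008), 231--275.

\bibitem{IP} E.-N.~Ionel, T.~H.~Parker, {\em The symplectic sum formula for Gromov-Witten invariants}, Ann. of Math. {\bf 159} (2004), 935--1025.

\bibitem{Le} E.~Lerman, {\em Symplectic cuts}, Math. Res. Lett. {\bf 2} (1995), 247--258.

\bibitem{LR} A.-M.~Li, Y.~Ruan, {\em Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds}, Invent. Math. {\bf 145} (2001), 151--218.

\bibitem{LZ} C.~Li, Z.~Zhou, {\em K\"ahler compactification of $\mathbb{C}^n$ and Reeb dynamics}, arXiv preprint, 2024.

\bibitem{LT} X.~Liu, G.~Tian, {\em Virasoro constraints for quantum cohomology}, J. Differential Geom. {\bf 50} (1998), 537--590.

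\bibitem{Ma} W.~S.~Massey, {\em Obstructions to the existence of almost complex structures}, Bull. Amer. Math. Soc. {\bf 67} (1961), 559--564.

\bibitem{MP} D.~Maulik, R.~Pandharipande, {\em A topological view of Gromov-Witten theory}, Topology {\bf 45} (2006), 887--918.

\bibitem{Mc} D.~McDuff, {\em Hamiltonian $S^1$-manifolds are uniruled}, Duke Math. J. {\bf 146} (2009), 449--507.

\bibitem{P} J.~Pati, {\em Contact homology of $S^1$-bundles over some symplectically reduced orbifolds}, arXiv:0910.5934.

\bibitem{TZ} M.~F.~Tehrani, A.~Zinger, {\em On symplectic sum formulas in Gromov-Witten theory}, arXiv:1404.1898.

\bibitem{W1} C.~T.~C.~Wall, {\em Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. {\bf 75} (1962), 163--189.

\bibitem{W2} C.~T.~C.~Wall, {\em Classification problems in differential topology IV. Thickenings}, Topology {\bf 5} (1966), 73--94.

\bibitem{W3} C.~T.~C.~Wall, {\em Surgery on compact manifolds}, Academic Press, London, 1970.

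\bibitem{Wa} H.~Wang, {\em Projective compactifications of hypersurface complements}, arXiv:2610.38376.

\end{thebibliography}

\end{document}
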